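\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Pd}{\mathbf{P}_{\mathbf{d}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}

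\title{Edges of Newton polygons of rank 3 cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Li and Schiffler proved that the Newton polytope of a rank 3 cluster variable is a quadrilateral determined by the exchange matrix and the denominator vector. They also proved that this quadrilateral, together with a divisibility and a normalization condition, characterizes the variable. We give a short proof of their theorem that treats all exchange matrices and all mutations at once. The key observation is that, after the columns of the exchange matrix are subtracted from the boundary of the polygon, with the denominator vector as multiplicities, what is left mutates like an additional column.
\end{abstract}

\maketitle

\section{Introduction}

Fomin and Zelevinsky introduced cluster algebras in \cite{FZ1}. Their generators, the cluster variables, are produced by a recursive process called mutation, and each of them is a Laurent polynomial in any given cluster. The recursion says little about which monomials occur in this Laurent polynomial. A first approximation is the Newton polytope, the convex hull of the exponent vectors, and it raises two problems.

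\medskip
\noindent (a) Compute the Newton polytope of a cluster variable.

\smallskip
\noindent (b) Recover the cluster variable from its Newton polytope.
\medskip

In rank 2 both problems were settled in \cite{LLZ}, following the treatment of finite and affine types in \cite{SZ}. The polytopes were computed in type $A_2^{(1)}$ in \cite{CI} and in type $A_n$ in \cite{Ka}. Lee, Li and Schiffler \cite{LLS} solved both problems for skew-symmetrizable cluster algebras of rank 3. If the exchange matrix $B$ has columns $B_1,B_2,B_3$ and a non-initial cluster variable has denominator vector $\dd$, then its Newton polytope is a quadrilateral with sides
\[
d_1B_1,\qquad d_2B_2,\qquad d_3B_3,\qquad -B\dd ,
\]
in a suitable order. Their proof follows the four vertices through a mutation. It distinguishes four types of exchange matrices, three directions of mutation for each type, and further subcases. In each one it computes the new vertices and verifies the order of the new sides.

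In this paper we follow the edges instead. We write the boundary of the Newton polygon $N$ as a formal sum $\partial N$ of edge vectors $[\vv]$ and consider the \emph{residue}
\[
\partial N-d_1[B_1]-d_2[B_2]-d_3[B_3].
\]
One computation (Proposition \ref{prop:key}) shows that, under any mutation, each vector in the residue changes by the rule that mutates the columns of $B$. In a cluster containing the variable, the polygon is a point and $\dd$ is minus a unit vector, so the residue is a single vector. It is therefore a single vector in every cluster, and this vector is the fourth side. The order of the sides never has to be tracked, because the edges of a convex polygon are sorted by direction.

We use three standard facts, (F1)--(F3) below, all of which are also used in \cite{LLS}. No result of \cite{LLS} is assumed. We do take from that paper the two linear maps that move the sides of a Newton polygon, the proof of uniqueness by passing to a cluster containing the variable, and the strategy of Section \ref{sect:den}. We do not discuss its quantum version.

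The way in which Newton polytopes change is an instance of the combinatorial mutation of \cite{ACGK}. Our residue is modeled on the singularity content of Akhtar and Kasprzyk \cite[Proposition 3.6]{AK}, who remove from each edge of a Fano polygon the part that mutation can move and show that the rest is invariant. What we add is to subtract along the columns of $B$ and to allow negative multiplicities, so that even a point has a nonzero residue. The single remaining vector is reminiscent of Mandel's result \cite{Ma} that everywhere negative tropical theta functions on log Calabi--Yau surfaces bend along at most one ray.

In arbitrary rank, Newton polytopes of $F$-polynomials have been studied in \cite{Fei,LP,Cao}. Extremal coefficients of theta functions are shown to equal $1$ in \cite[\S3.8]{CMMM}, and a statement close to our Corollary \ref{cor:rigid} appears in \cite[\S4]{PB}. We need only elementary forms of these last two facts, and we prove them directly.

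Section \ref{sect:prep} fixes notation, describes the effect of one mutation and defines the quadrilateral. Section \ref{sect:den} deals with the signs of denominator vectors. We state the theorem in Section \ref{sect:main}, prove it in Section \ref{sect:proof}, and work out an example in Section \ref{sect:ex}.

\section{Preparation}\label{sect:prep}

\subsection{Notation and facts about cluster algebras}
We work in a skew-symmetrizable cluster algebra of rank $n$ with principal coefficients $y_1,\dots,y_n$ at an initial seed $t_0$, as in \cite{FZ4}. A seed $t$ has a cluster $x_1,\dots,x_n$, an exchange matrix $B=[b_{ij}]$ with columns $B_1,\dots,B_n$, and $c$-vectors $\cc_1,\dots,\cc_n$. At $t_0$ the $c$-vectors are the unit vectors $\ee_1,\dots,\ee_n$. We suppress $t$ from the notation and use primes for the data of an adjacent seed $t'=\mu_k(t)$. When no seed is specified, $t=t_0$.

Let $[a]_+=\max(a,0)$, applied to vectors coordinatewise. Then $x_j'=x_j$ for $j\ne k$, and
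\[
x_kx_k'=M_++M_-,\qquad\text{where } M_\eps=y^{[\eps\cc_k]_+}x^{[\eps B_k]_+}\ \text{ for }\eps=\pm .
\]
Define two linear involutions $A_+,A_-$ of $\RR^n$ and a piecewise linear map $T$ by
\[
A_\eps\pp=\pp-2p_k\ee_k+p_k[\eps B_k]_+,\qquad
T\pp=\begin{cases}A_+\pp&\text{if }p_k\ge0,\\ A_-\pp&\text{if }p_k\le 0.\end{cases}
\]
Each $A_\eps$ negates the $k$-th coordinate and fixes $B_k$, and
\begin{equation}\label{eq:diff}
A_+\pp-A_-\pp=p_kB_k .
\end{equation}
The usual rule for matrix mutation reads
\begin{equation}\label{eq:matrix}
B_k'=-B_k,\qquad B_j'=TB_j\quad(j\ne k).
\end{equation}

Throughout, we assume that the algebra is \emph{non-degenerate}, meaning that no column of $B$ is zero. By \eqref{eq:matrix} this does not depend on the seed. For $n=3$ it is the standing assumption of \cite{LLS}.

Put $R=\ZZ[y_1^{\pm1},\dots,y_n^{\pm1}]$, let $\LL_t$ be the ring of Laurent polynomials over $R$ in the cluster of $t$, and let $\UU=\bigcap_t\LL_t$ be the upper cluster algebra. We use the following published results.

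\begin{itemize}
\item[(F1)] Every cluster variable lies in $\UU$ \cite[Theorem 3.1]{FZ1}.
\item[(F2)] $\UU=\LL_{t_0}\cap\LL_{\mu_1(t_0)}\cap\dots\cap\LL_{\mu_n(t_0)}$. This is \cite[Corollary 1.9]{BFZ}, which applies because principal coefficients give an extended exchange matrix of full rank.
\item[(F3)] In the initial cluster, every cluster variable has coefficients in $\ZZ[y_1,\dots,y_n]$, and setting $y_1=\dots=y_n=0$ turns it into a Laurent monomial $x^{\bg}$. This is the statement that $F$-polynomials have constant term $1$; see \cite[Propositions 3.6 and 5.6, Corollary 6.3]{FZ4} and \cite[Corollary 5.5]{GHKK}.
\end{itemize}
Fact (F3) serves only to normalize coefficients.

\subsection{How a mutation changes a Newton polytope}
Let $f=\sum e(\pp)x^{\pp}$ be a nonzero element of $\LL_t$, with $e(\pp)\in R$. The vectors $\pp$ with $e(\pp)\neq0$ are the \emph{exponents} of $f$. Their convex hull is the \emph{Newton polytope} $N_t(f)\subset\RR^n$. The \emph{denominator vector} $\dd$ of $f$ at $t$ is given by $d_i=-\min\{p_i:\pp\in N_t(f)\}$.

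Write $f=\sum_m f_mx_k^m$, where the $f_m$ do not involve $x_k$. Then
\begin{equation}\label{eq:subst}
f=\sum_m f_m\,(M_++M_-)^m\,(x_k')^{-m}.
\end{equation}
Comparing coefficients of the powers of $x_k'$, we get
\begin{equation}\label{eq:div}
f\in\LL_{t'}\iff (M_++M_-)^{-m}\text{ divides }f_m\text{ for every }m<0.
\end{equation}

Let $\rho_\eps$ be the ray $\RR_{\ge0}\cdot(-\eps B_k)$. Part (a) of the next lemma is a version of the lemmas in \cite[\S\S3.5--3.6]{LLS}.

\begin{lemma}\label{lem:change}
Let $f\in\UU$ be nonzero, with Newton polytopes $N,N'$ and denominator vectors $\dd,\dd'$ at $t$ and $t'=\mu_k(t)$.
\begin{itemize}
\item[(a)] $N'+\rho_\eps=A_\eps(N+\rho_\eps)$ for $\eps=\pm$.
\item[(b)] $d_k'=\max\{p_k:\pp\in N\}$, and $d_j'=d_j$ for $j\ne k$.
\item[(c)] If the coefficient of $f$ at each vertex of $N$ has the form $y^\alpha$ with $\alpha\in\ZZ^n$, then the same holds for $N'$.
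\end{itemize}
\end{lemma}

\begin{proof}
(a) Expand the powers in \eqref{eq:subst} as formal binomial series in $M_{-\eps}/M_\eps$, a monomial whose $x$-exponent is $-\eps B_k\neq0$. The term $e(\pp)x^\pp$ becomes
\[
y^{p_k[\eps\cc_k]_+}\,e(\pp)\,(x')^{A_\eps\pp}\;+\;\bigl(\text{terms with exponents in }A_\eps\pp-\eps\,\ZZ_{>0}B_k\bigr).
\]
In either seed, call an exponent of $f$ \emph{leading} if it is the farthest one in the direction $\eps B_k$ on its line parallel to $B_k$. The map $A_\eps$ permutes these lines and preserves the direction $\eps B_k$. So the first term displayed above cannot cancel when $\pp$ is leading. Hence $A_\eps$ maps the leading exponents at $t$ bijectively onto those at $t'$, and the corresponding coefficients differ by a factor $y^\alpha$. Now (a) follows, since $N+\rho_\eps$ is the convex hull of the rays $\pp+\rho_\eps$ with $\pp$ leading, and likewise for $N'+\rho_\eps$.

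(b) This is read off from \eqref{eq:subst}, because the lowest power of $x_j$ in $M_++M_-$ is $x_j^0$.

(c) A vertex $\qq$ of $N'$ is the unique minimizer on $N'$ of a linear form, which we may perturb so that it does not vanish on $B_k$. Choose $\eps$ so that the form is positive on $-\eps B_k$. Then $\qq$ is a vertex of $N'+\rho_\eps$. By (a), $\qq=A_\eps\pp$ for a vertex $\pp$ of $N+\rho_\eps$. Such a point $\pp$ is a vertex of $N$ and a leading exponent, so the coefficients at $\pp$ and $\qq$ differ by a factor $y^\alpha$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $z$ be a cluster variable and let $f\in\UU$ be nonzero. If $N_{t_0}(f)\subset N_{t_0}(z)$, then $f=cz$ for some $c\in R$.
\end{corollary}

\begin{proof}
A convex set $N'$ equals $(N'+\rho_+)\cap(N'+\rho_-)$. By Lemma \ref{lem:change}(a), the inclusion $N_t(f)\subset N_t(z)$ therefore passes from any seed to its neighbors. In a seed containing $z$, the polytope $N_t(z)$ is a single point.
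\end{proof}

\subsection{Polygons and their edges}
In this subsection and the next, $n=3$. Let $D=\operatorname{diag}(\delta_1,\delta_2,\delta_3)$ have positive diagonal entries and make $DB$ skew-symmetric. A nonzero skew-symmetric $3\times3$ matrix has rank $2$, so the columns of $B$ span a plane $\Pi$. The formula $\omega(B\mathbf u,B\mathbf w)=\mathbf u^{\top}DB\,\mathbf w$ defines a nonzero alternating form on $\Pi$, and
\begin{equation}\label{eq:omega}
\omega(B_k,\pp)=\delta_kp_k\quad(\pp\in\Pi),\qquad\text{in particular}\quad \omega(B_i,B_j)=\delta_ib_{ij}.
\end{equation}
We orient $\Pi$ and its translates by $\omega$. By \eqref{eq:omega}, \emph{if $B_k$ is drawn pointing to the right, then the coordinate $p_k$ measures height}.

A \emph{polygon} for the seed $t$ is a convex polytope contained in a translate of $\Pi$. Its \emph{edge vectors} are those met in walking once around it counterclockwise. A segment has two opposite edge vectors, and a point has none.

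Let $V$ be the real vector space generated by symbols $[\vv]$, for $\vv\in\RR^3$, subject to $[s\vv]=s[\vv]$ for $s\ge0$. It has one basis element for each ray from the origin. Note that $[-\vv]\neq-[\vv]$ for $\vv\ne0$. For a polygon $N$, let
\[
\partial N=\sum_{\vv\text{ edge vector of }N}[\vv]\ \in V.
\]
Vectors of $\Pi$ with sum zero, laid end to end in counterclockwise order of direction, trace the boundary of a polygon, and every polygon arises in this way. So $\partial N$ determines $N$ up to translation, and the linear map $V\to\RR^3$, $[\vv]\mapsto\vv$, sends $\partial N$ to $0$.

\subsection{The quadrilateral}
Following \cite{LLS}, four vectors of $\Pi$ are \emph{in circular order} if their directions are met in the given order during one full turn, clockwise or counterclockwise. Ties are allowed, and the zero vector may be given any direction.

\begin{definition}[{\cite[\S3.4]{LLS}}]\label{def:P}
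Let $\dd\in\ZZ_{\ge0}^3$ be nonzero. Put $\vv_i=d_iB_i$ for $i=1,2,3$ and $\vv_4=-B\dd$. Choose a permutation $(i,j,k)$ of $(1,2,3)$ such that
\begin{equation}\label{eq:perm}
b_{ij}\ge0,\qquad b_{jk}\ge0,\qquad B_i,B_j,B_k,\vv_4\text{ are in circular order.}
\end{equation}
Then $\Pd$ is the convex hull of the closed path with consecutive sides $\vv_i,\vv_j,\vv_k,\vv_4$, translated so that its coordinatewise minimum is $-\dd$. For $\dd=-\ee_i$ we put $\Pd=\{\ee_i\}$.
\end{definition}

\begin{lemma}\label{lem:P}
A permutation satisfying \eqref{eq:perm} exists, and for every such permutation
\[
\partial\Pd=[\vv_1]+[\vv_2]+[\vv_3]+[\vv_4].
\]
\end{lemma}

\begin{proof}
The relation $d_1B_1+d_2B_2+d_3B_3+\vv_4=0$ shows that $B_1,B_2,B_3,\vv_4$ do not lie in a sector of angle less than $\pi$. So in any circular ordering of these vectors, the turn from one to the next is at most $\pi$. If we list them counterclockwise as $B_i,B_j,B_k,\vv_4$, then \eqref{eq:omega} gives $b_{ij},b_{jk}\ge0$. This proves existence.

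Now assume \eqref{eq:perm}. Since $B_j\ne0$, one of $b_{ij},b_{jk}$ is positive. By \eqref{eq:omega}, the clockwise turn between the two corresponding columns exceeds $\pi$. Hence the circular order is counterclockwise, and the path runs counterclockwise around $\Pd$.
\end{proof}

\section{Signs of denominator vectors}\label{sect:den}

The following result is due to Cao and Li \cite{CL}. We give a shortened form of the argument in \cite[\S4]{LLS}; it is close to the proof in \cite{GLS} that cluster variables are irreducible. The rank is arbitrary here.

\begin{proposition}\label{prop:den}
If a cluster variable $z$ has $d_k<0$ at $t_0$, then $z=x_k$.
\end{proposition}

\begin{proof}
Let $f=z/x_k$. For $j\ne k$, the variable $x_k$ is invertible in $\LL_{t_0}$ and in $\LL_{\mu_j(t_0)}$, so $f$ lies in these rings. It lies in $\LL_{\mu_k(t_0)}$ by \eqref{eq:div}, since it contains no negative power of $x_k$. Thus $f\in\UU$ by (F2).

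Let $t$ be a seed whose $\ell$-th cluster variable is $z$. As $x_kf=z$, both $x_k$ and $f$ are units of $\LL_t$, that is, Laurent monomials up to sign. Both lie in $\UU$, and an exchange binomial does not divide a unit. So by \eqref{eq:div} their exponents at $t$ lie in $\ZZ_{\ge0}^n$. These exponents add up to $\ee_\ell$, so one of them is zero. Since $x_k\notin R$, we get $f=\pm y^\alpha$. Finally (F3), applied to $z=fx_k$, gives $f=1$.
\end{proof}

\section{Main Theorem}\label{sect:main}

We can now state the theorem of Lee, Li and Schiffler.

\begin{theorem}[{\cite[Theorem 5.1]{LLS}}]\label{thm:main}
Let $z$ be a cluster variable, with denominator vector $\dd$, of a non-degenerate skew-symmetrizable cluster algebra of rank $3$ with principal coefficients. Consider the following conditions on a Laurent polynomial $f=\sum_{\pp\in\ZZ^3}e(\pp)x^\pp$ in the initial cluster, with $e(\pp)\in\ZZ[y_1,y_2,y_3]$.
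\begin{itemize}
\item[(SC)] $e(\pp)=0$ for all $\pp\notin\Pd$.
\item[(SC$'$)] $f$ has Newton polytope $\Pd$.
\item[(NC)] Exactly one $e(\pp)$ has a nonzero constant term, this constant term is $1$, and the $e(\pp)$ have greatest common divisor $1$.
\item[(NC$'$)] Some $e(\pp)$ has a nonzero constant term, and at every vertex $\pp$ of $\Pd$ we have $e(\pp)=y^\alpha$ for some $\alpha\in\ZZ_{\ge0}^3$.
\item[(DC)] For all $k\in\{1,2,3\}$ and $m<0$, the sum $\sum_{p_k=m}e(\pp)x^\pp$ is divisible by
\[
\bigl(x^{[-B_k]_+}+y_k\,x^{[B_k]_+}\bigr)^{-m}
\]
in $\ZZ[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1},y_1,y_2,y_3]$.
\end{itemize}
Then $z$ satisfies all five conditions. Conversely, if $f$ satisfies {\rm(DC)}, one of {\rm(SC)} and {\rm(SC$'$)}, and one of {\rm(NC)} and {\rm(NC$'$)}, then $f=z$.
\end{theorem}

\begin{remark}
(1) We have corrected two misprints in the arXiv version of \cite{LLS}. There the ring in (DC) lists only $y_k$, although the quotient may involve the other $y_i$ (take $k=2$ and $m=-2$ in Section \ref{sect:ex}). Also, $\Pd$ for an initial variable is given as the point $\dd$ instead of $-\dd$.

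(2) Non-degeneracy cannot be dropped. If $B_k=0$, then $x_k'=(1+y_k)/x_k$ violates (NC) and (NC$'$).
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\subsection{Proof of (DC)}\label{sub:DC}
The binomial in (DC) is the exchange binomial $M_++M_-$ at $t_0$. It is not divisible by any $y_i$, so inverting the $y_i$ does not affect the divisibility in (DC). By \eqref{eq:div} and (F2), $f$ satisfies (DC) if and only if $f\in\UU$. In particular $z$ satisfies (DC), by (F1) and (F3).

\subsection{Proof of (SC$'$) and (SC)}
Let $f\in\UU$ be nonzero, and suppose that $N_t(f)$ is a polygon for the seed $t$. The \emph{residue} of $f$ at $t$ is
\[
\res_t(f)=\partial N_t(f)-d_1[B_1]-d_2[B_2]-d_3[B_3]\ \in V,
\]
where $\dd$ and $B$ are taken at $t$, and the $d_i$ may have any sign. The map $T$ commutes with multiplication by non-negative scalars, so it acts linearly on $V$ by $T[\vv]=[T\vv]$.

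\begin{proposition}\label{prop:key}
If $N=N_t(f)$ is a polygon for $t$, then $N'=N_{t'}(f)$ is a polygon for $t'=\mu_k(t)$, and
\[
\res_{t'}(f)=T\bigl(\res_t(f)\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:diff} and \eqref{eq:matrix}, $A_+B_j\in B_j'+\RR B_k'$ for every $j$, so $A_+\Pi\subset\Pi'$. Hence $N'\subset A_+(N+\rho_+)$ lies in a translate of $\Pi'$.

Draw $N$ with $B_k$ pointing to the right, and $N'$ with $B_k'=-B_k$ pointing to the right, as in Figure \ref{fig}. In both pictures the $k$-th coordinate is the height. The \emph{right chain} and the \emph{left chain} of a polygon consist of the right and the left endpoints of its horizontal slices. The counterclockwise boundary of $N$ has four parts, any of which may be a point:
\begin{itemize}
\item the bottom side $Q_1Q_2$, at height $-d_k$;
\item the right chain from $Q_2$ to $Q_3$, whose edge vectors have $v_k>0$;
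\item the top side $Q_3Q_4$, at height $d_k'$ by Lemma \ref{lem:change}(b);
\item the left chain from $Q_4$ to $Q_1$, whose edge vectors have $v_k<0$.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[>=latex]
\fill[black!10] (0,-1)--(2.5,-1)--(2.8,0)--(1.6,1)--(.9,1)--cycle;
\draw[->] (0,-1)--(2.5,-1);
\draw[->,very thick] (2.5,-1)--(2.8,0)--(1.6,1);
\draw[->] (1.6,1)--(.9,1);
\draw[->,very thick,dashed] (.9,1)--(0,-1);
\node[below left] at (0,-1) {$Q_1$};
\node[below right] at (2.5,-1) {$Q_2$};
\node[above right] at (1.6,1) {$Q_3$};
\node[above left] at (.9,1) {$Q_4$};
\node at (1.5,-.1) {$N$};
\draw[->] (.8,-2)--(1.8,-2) node[right] {$B_k$};
\begin{scope}[shift={(9.5,0)}]
\fill[black!10] (-.5,1)--(-2,1)--(-2.8,0)--(-2.1,-1)--(-.4,-1)--cycle;
\draw[->] (-.5,1)--(-2,1);
\draw[->,very thick] (-2,1)--(-2.8,0)--(-2.1,-1);
\draw[->] (-2.1,-1)--(-.4,-1);
\draw[->,very thick,dashed] (-.4,-1)--(-.5,1);
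\node[above right] at (-.5,1) {$A_-Q_1$};
\node[above left] at (-2,1) {$A_+Q_2$};
\node[below left] at (-2.1,-1) {$A_+Q_3$};
\node[below right] at (-.4,-1) {$A_-Q_4$};
\node at (-1.4,-.1) {$N'$};
\draw[->] (-1.9,-2)--(-.9,-2) node[right] {$B_k'$};
\end{scope}
\end{tikzpicture}
\caption{The solid chain is moved by $A_+$ and the dashed chain by $A_-$.}\label{fig}
\end{figure}

The horizontal slices of $N+\rho_+$ are rays starting on the right chain of $N$. Those of $N'+\rho_+$ are rays starting on the left chain of $N'$, because $B_k'=-B_k$. By Lemma \ref{lem:change}(a), $A_+$ maps the first chain onto the second. It negates heights, so the image runs downwards, which is counterclockwise for a left chain. In the same way, $A_-$ maps the left chain of $N$ onto the right chain of $N'$, running upwards. Thus the non-horizontal edge vectors of $N'$ are the vectors $T\vv$, where $\vv$ runs over the non-horizontal edge vectors of $N$.

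Write the two horizontal sides of $N$ as $Q_2-Q_1=\lambda B_k$ and $Q_4-Q_3=\lambda'B_k'$, with $\lambda,\lambda'\ge0$. By \eqref{eq:diff}, the top and bottom sides of $N'$ are, respectively,
\[
A_+Q_2-A_-Q_1=(\lambda-d_k)B_k,\qquad A_-Q_4-A_+Q_3=(\lambda'+d_k')B_k'.
\]
Both scalars are non-negative, since a top side points to the left and a bottom side to the right. As $T$ fixes $B_k$ and $B_k'$, we obtain
\[
\partial N'=T(\partial N)-d_k\,T[B_k]+d_k'[B_k'].
\]
For $j\ne k$ we have $d_j'[B_j']=d_j\,T[B_j]$, by Lemma \ref{lem:change}(b) and \eqref{eq:matrix}. Subtracting $\sum_{j=1}^3d_j'[B_j']$ from both sides gives the result.
\end{proof}

We apply this to $z$. In a seed $t$ whose $\ell$-th cluster variable is $z$, the Newton polytope is the point $\ee_\ell$ and the denominator vector is $-\ee_\ell$. So $\res_t(z)=[B_\ell]$, where $B_\ell\neq0$ is the $\ell$-th column of the matrix at $t$. Mutate from $t$ to $t_0$. By Proposition \ref{prop:key}, $N=N_{t_0}(z)$ is a polygon, and there is a vector $\rr\ne0$ with
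\begin{equation}\label{eq:boundary}
\partial N=d_1[B_1]+d_2[B_2]+d_3[B_3]+[\rr].
\end{equation}
Applying $[\vv]\mapsto\vv$ gives $\rr=-B\dd$. In particular $\dd\ne0$.

If $z$ is an initial variable, then (SC$'$) holds by definition. Otherwise $\dd\in\ZZ^3_{\ge0}$ by Proposition \ref{prop:den}, so $\Pd$ is defined and $d_i[B_i]=[\vv_i]$. Then \eqref{eq:boundary} and Lemma \ref{lem:P} give $\partial N=\partial\Pd$, so $N$ is a translate of $\Pd$. Both have coordinatewise minimum $-\dd$, and therefore $N=\Pd$. This proves (SC$'$), and hence (SC).

\subsection{Proof of (NC$'$) and (NC)}
By (F3), exactly one coefficient of $z$, namely $e(\bg)$, has a nonzero constant term, and this term is $1$. In a seed containing $z$, the only nonzero coefficient of $z$ is $1$. By Lemma \ref{lem:change}(c), each vertex of $N_{t_0}(z)=\Pd$ therefore has a coefficient $y^\alpha$, and $\alpha\in\ZZ_{\ge0}^3$ by (F3). This proves (NC$'$). A common divisor of all the coefficients divides both $y^\alpha$ and $e(\bg)$, so it is $\pm1$. This proves (NC).

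\subsection{Proof of uniqueness}
Let $f$ satisfy (DC), (SC), and one of (NC) and (NC$'$). Then $f\ne0$, and $f\in\UU$ by \S\ref{sub:DC}. Since $N_{t_0}(f)\subset\Pd=N_{t_0}(z)$, Corollary \ref{cor:rigid} gives $f=cz$ with $c\in R$. The coefficient of $x^\bg$ in $z$ is not divisible by any $y_i$, and its product with $c$ is a polynomial. So $c\in\ZZ[y_1,y_2,y_3]$, and setting $y_1=y_2=y_3=0$ turns $f$ into $c(0)x^\bg$.

If $f$ satisfies (NC), then $c(0)=1$ and $c$ divides every coefficient of $f$, so $c=1$. If $f$ satisfies (NC$'$), then $c(0)\ne0$, and comparing coefficients at a vertex of $\Pd$ gives $c\,y^\alpha=y^\beta$ for some $\alpha,\beta$. Again $c=1$. Since (SC$'$) implies (SC), the proof of Theorem \ref{thm:main} is complete.\qed

\begin{remark}\label{rem:column}
The derivation of \eqref{eq:boundary} is valid at every seed. It shows that, for a fixed cluster variable in rank 3, the $3\times4$ matrix $[\,B\mid -B\dd\,]$ obeys the rule of matrix mutation when the seed of reference is mutated.
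\end{remark}

\section{Example}\label{sect:ex}

Let
\[
B=\begin{bmatrix}0&2&-2\\-2&0&2\\2&-2&0\end{bmatrix},
\]
and let $z$ be the last variable created by mutating in the directions $1,2,3$. The exchange matrices along the way are $B,-B,B,-B$. In the last seed, the residue of $z$ is $[\rr]$ with $\rr=-B_3$. Mutating back in the directions $3,2,1$ moves $\rr$ as follows:
\[
(2,-2,0)\ \mapsto\ (2,-2,0)\ \mapsto\ (2,2,-4)\ \mapsto\ (-2,6,-4).
\]
For comparison, a direct computation gives
\[
z=\frac{x_1^2x_2^2s^2+y_3\,(s^2+y_1^2y_2x_1^2x_3^2)^2}{x_1^4x_2^2x_3},\qquad\text{where } s=x_2^2+y_1x_3^2 .
\]
Thus $\dd=(4,2,1)$ and $-B\dd=(-2,6,-4)$, as Remark \ref{rem:column} predicts. The counterclockwise boundary of the Newton polygon is
\[
(-2,4,-1)\xrightarrow{\,B_3\,}(-4,6,-1)\xrightarrow{\,4B_1\,}(-4,-2,7)\xrightarrow{\,2B_2\,}(0,-2,3)\xrightarrow{\,-B\dd\,}(-2,4,-1).
\]
This is $\Pd$ with $(i,j,k)=(3,1,2)$. The coefficients at the four vertices are $1$, $y_3$, $y_1^4y_3$ and $y_1^4y_2^2y_3$.

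\end{document}
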